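# A generic polynomial for SL₂(𝔽₃) from one symmetric matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that $\mathrm{SL}_2(\mathbb F_3)$ has a generic polynomial over $\mathbb Q$. The group acts on the quaternions by left multiplication. Its field of invariants is generated by the norm and the entries of one symmetric $3\times3$ matrix $S$. The relations $\det S=\det(I-S)=-1$ reduce, after a substitution, to one linear equation. The resulting polynomial has four parameters, the least possible number.

## 1. The theorem and earlier proofs

Let $G$ be a finite group. A monic polynomial $P\in\mathbb Q(t_1,\dots,t_d)[X]$ is *generic* for $G$ if:

1. its Galois group over $\mathbb Q(t_1,\dots,t_d)$ is $G$;
2. every Galois extension $L/K$ with $K\supseteq\mathbb Q$, whose group is isomorphic to a subgroup of $G$, is the splitting field of a specialization of $P$ at a point of $K^d$.

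This is the definition used by Mestre [Me], including the condition on subgroups.

Let $\mathbb H$ be the algebra of Hamilton quaternions over $\mathbb Q$. We use the classical realization of $\mathrm{SL}_2(\mathbb F_3)$ as the group of 24 Hurwitz units,
$$G=\{\pm1,\ \pm i,\ \pm j,\ \pm k,\ \tfrac12(\pm1\pm i\pm j\pm k)\}.$$
Let $x=x_0+x_1i+x_2j+x_3k$ have indeterminate coordinates, and put $F=\mathbb Q(x_0,x_1,x_2,x_3)$. The group $G$ acts faithfully on $F$ by $(g\varphi)(x)=\varphi(g^{-1}x)$.

**Theorem.** *We have $F^G=\mathbb Q(n,m,s,t)$ for four algebraically independent functions $n,m,s,t$, defined in §2. The polynomial*
$$P(X)=\prod_{g\in G}\bigl(X-\operatorname{Re}(gx)\bigr)\in\mathbb Q(n,m,s,t)[X]$$
*is generic for $\mathrm{SL}_2(\mathbb F_3)$ over $\mathbb Q$.*

### Earlier proofs

- **Through the embedding problem.** Mestre [Me] constructs a generic quartic for $A_4$ and computes the Witt invariant of its trace form. This invariant is the obstruction to lifting to $\widetilde A_4\cong G$. He then uses a known parametrization of the solutions of $(-1,-1)+(a,b)=0$ in the Brauer group.

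- **Through the subgroup $Q_8$.** Rikuna [R] obtained a generic polynomial with four parameters, and Plans [P] solved Noether's problem for $\mathrm{GL}_2(\mathbb F_3)$. The simplest earlier proof I know is theirs, as presented by Wang and Zhou [WZ, §4]. It combines two rationality theorems. The first gives free generators for the invariants of $Q_8$, a problem going back to Gröbner [G], chosen so that an element of order 3 permutes them. The second is Masuda's theorem [Ma] on the invariants of a cyclic permutation of three variables. Burdick and Jonker [BJ] also gave a proof extending Gröbner's computation, and showed that four parameters are necessary.

- **By descent.** Rikuna and Plans use a monomial representation. For the representation used here, rationality of $F^G$ was proved by Kang and Zhou [KZ, §4], in every characteristic other than 2. They adjoin $\sqrt{-1}$, pass through $Q_8$ and Masuda's theorem, and descend through two conic bundles with the help of computer algebra.

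### What is new

The existence and rationality statements are known. The contribution here is the proof, with the generators and the formula for $P$ that it produces.

We determine one invariant field instead of two successive ones, and we quote no rationality theorem. The invariance of $S$ is visible from its definition. Its entries and the norm generate $F^G$ because a symmetric matrix with distinct eigenvalues determines its axes. What remains is to expand a $3\times3$ determinant, make one substitution, and check at one point that the denominators are nonzero. The prerequisites are linear algebra, basic Galois theory, and the description of rotations by quaternions.

Two classical ideas are used. The eigenvalues of $S$ are normalized like the roots of Shanks's simplest cubics [S]. The passage from rational invariants to a generic polynomial is standard (see Kemper and Mattig [KM]), and is proved in §3 for completeness.

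## 2. The invariant field

Put $n=x_0^2+x_1^2+x_2^2+x_3^2$. Let $R=R(x)\in\mathrm{SO}_3(F)$ be the matrix of the rotation $w\mapsto xwx^{-1}$ in the basis $i,j,k$:
$$R=\frac1n\begin{pmatrix}
x_0^2+x_1^2-x_2^2-x_3^2&2(x_1x_2-x_0x_3)&2(x_1x_3+x_0x_2)\\
2(x_1x_2+x_0x_3)&x_0^2-x_1^2+x_2^2-x_3^2&2(x_2x_3-x_0x_1)\\
2(x_1x_3-x_0x_2)&2(x_2x_3+x_0x_1)&x_0^2-x_1^2-x_2^2+x_3^2
\end{pmatrix}.$$

The group $G$ is generated by $i$, $j$ and $\frac12(1+i+j+k)$. Conjugation by $i$ or $j$ changes the signs of two basis vectors. Conjugation by the third generator permutes $i,j,k$ cyclically. Since $R(gx)=R(g)R(x)$, **the group $G$ permutes the rows of $R$ cyclically, up to sign.** It also fixes $n$.

In Steps 1–3 we divide by several rational functions, and we use that three functions $z_1,z_2,z_3$ are distinct. Step 4 justifies all of this by a single evaluation.

### Step 1. An invariant matrix

With indices modulo 3, put
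$$y_r=R_{r1}R_{r2},\qquad z_r=-\frac{y_{r+1}}{y_r},\qquad S=R^{\mathsf T}\operatorname{diag}(z_1,z_2,z_3)\,R .$$
Thus $S=\sum_r z_r\,\rho_r^{\mathsf T}\rho_r$, where $\rho_r$ is the $r$-th row of $R$. Changing the sign of a row changes no summand, and permuting the rows cyclically permutes the summands. So the entries of $S$ lie in $F^G$.

The first two columns of $R$ are orthogonal, so $y_1+y_2+y_3=0$. Hence
$$S_{12}=\sum_r z_ry_r=0,\qquad 1-z_r=-\frac{y_{r+2}}{y_r}=\frac1{z_{r+2}}. \tag{1}$$
We have $z_1z_2z_3=-1$ by definition, and then $\prod_r(1-z_r)=-1$ by (1). The $z_r$ are the eigenvalues of $S$. We may therefore write
$$S=\begin{pmatrix}a&0&u\\0&b&v\\u&v&c\end{pmatrix},\qquad \det S=\det(I-S)=-1. \tag{2}$$

### Step 2. The norm and the entries of $S$ generate $F^G$

Let $E=\mathbb Q(n,a,b,c,u,v)\subseteq F^G$. Since $[F:F^G]=24$, it suffices to show that $[F:E]\le24$.

We use the following observation. Suppose that a vector $w$ over $F$ spans the solution space of a linear system over a subfield $E'$, and that $0\ne w\cdot w\in E'$. Then the coordinates of $w$ generate an extension of $E'$ of degree at most 2. Indeed, $w=\lambda w_0$ with $w_0$ defined over $E'$, and $\lambda^2=(w\cdot w)/(w_0\cdot w_0)\in E'$.

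Now recover $x$ from $E$.

- Adjoin the eigenvalue $z_1$ of $S$. This has degree at most 3, and by (1) it also gives $z_2$ and $z_3$.
- Adjoin the entries of $\rho_1$ and $\rho_2$. These are unit eigenvectors for the simple eigenvalues $z_1$ and $z_2$, so each contributes degree at most 2. Since $\rho_3=\rho_1\times\rho_2$, we now have all of $R$.
- Adjoin the coordinates of $x$. The linear equations $qw=(Rw)q$ for $w=i,j,k$ say that $x^{-1}q$ is central, so their solution space is spanned by $x$. Since $x\cdot x=n$, this contributes degree at most 2.

Thus $[F:E]\le3\cdot2\cdot2\cdot2=24$, and $E=F^G$.

### Step 3. Solving the relations

Expanding the determinants in (2) gives
$$c=\frac{u^2}{a}+\frac{v^2}{b}-\frac1{ab},\qquad
1-c=\frac{u^2}{1-a}+\frac{v^2}{1-b}-\frac1{(1-a)(1-b)}. \tag{3}$$
So the generator $c$ is redundant. Replace $a,b,u,v$ by $\xi,\eta,s,t$, defined by
$$\xi=\frac a{1-a},\qquad \eta=\frac{1-b}{b},\qquad u=(1-a)(1+s\xi),\qquad v=b(1+t\eta).$$
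This substitution is invertible, since $a=\xi/(1+\xi)$ and $b=1/(1+\eta)$. Hence $E=\mathbb Q(n,\xi,\eta,s,t)$.

The sum of the two equations (3) now reads
$$1=\frac{(1+s\xi)^2}{\xi}+\frac{(1+t\eta)^2}{\eta}-\Bigl(1+\frac1\xi\Bigr)(1+\eta)-(1+\xi)\Bigl(1+\frac1\eta\Bigr).$$
The terms $1/\xi$ and $1/\eta$ cancel. With $m=\eta/\xi$, what remains is linear in $\xi$:
$$\bigl(s^2-1+m(t^2-1)\bigr)\,\xi=3+m+\frac1m-2s-2t. \tag{4}$$
So $\xi$ and $\eta=m\xi$ lie in $\mathbb Q(m,s,t)$, and
$$F^G=\mathbb Q(n,m,s,t).$$
Since $F^G$ has transcendence degree 4, these four generators are algebraically independent.

### Step 4. Nonvanishing

Evaluate the definitions successively at $x=-1+3i+2j+2k$. We get
$$R=\frac19\begin{pmatrix}1&8&4\\4&-4&7\\8&1&-4\end{pmatrix},\qquad
(y_1,y_2,y_3)=\tfrac8{81}(1,-2,1),\qquad (z_1,z_2,z_3)=(2,\tfrac12,-1),$$
and then
$$a=-\tfrac23,\quad b=\tfrac53,\quad c=\tfrac12,\quad u=v=\tfrac23,\quad \xi=\eta=-\tfrac25,\quad s=t=\tfrac32,\quad m=1.$$
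The coefficient of $\xi$ in (4) takes the value $\frac52$.

Hence the functions $z_r$ are distinct, and none of $y_r$, $a$, $1-a$, $b$, $1-b$, $\xi$, $\eta$, $m$ or that coefficient is the zero function. This justifies Steps 1–3. As a check, both sides of (4) equal $-1$ at this point.

## 3. The polynomial is generic

The 24 linear forms $\operatorname{Re}(gx)$ are distinct and form the $G$-orbit of $x_0$. So $P$ is the minimal polynomial of $x_0$ over $F^G$, its splitting field is $F$, and its Galois group is $G$. This proves condition 1.

For condition 2, let $L/K$ be Galois with $K\supseteq\mathbb Q$. Let $h\mapsto\sigma_h$ be an isomorphism from a subgroup $\Gamma\le G$ onto $\operatorname{Gal}(L/K)$. Let $\sigma_h$ act on the coordinates of $\mathbb H\otimes L=L^4$, and consider the $K$-vector space
$$W=\{q\in\mathbb H\otimes L:\ \sigma_h(q)=h^{-1}q\ \text{ for all }h\in\Gamma\}.$$

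**No nonzero polynomial on $L^4$ vanishes on $W$.** For $\alpha\in L$ and $w\in\mathbb H$, the element $\sum_{h\in\Gamma}\sigma_h(\alpha)\,hw$ lies in $W$. If an $L$-linear form $\ell$ vanishes on $W$, then
$$\sum_{h\in\Gamma}\ell(hw)\,\sigma_h(\alpha)=0\qquad\text{for all }\alpha\in L.$$
Linear independence of field automorphisms gives $\ell(w)=0$ for every $w\in\mathbb H$, so $\ell=0$. Therefore $W$ contains an $L$-basis of $L^4$, together with all its $K$-linear combinations. Since $K$ is infinite, the claim follows.

We can therefore choose $q\in W$ such that:

- the functions $n,m,s,t$ are defined at $q$;
- a fixed common denominator in $\mathbb Q[n,m,s,t]$ of the coefficients of $P$ is nonzero at $q$;
- the 24 values $\operatorname{Re}(gq)$ are distinct.

Each $\varphi\in\{n,m,s,t\}$ has rational coefficients and is $G$-invariant. So for $h\in\Gamma$,
$$\sigma_h(\varphi(q))=\varphi(\sigma_h q)=\varphi(h^{-1}q)=\varphi(q).$$
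Thus the four values $\varphi(q)$ lie in $K$. Specializing the parameters of $P$ to these values gives
$$\prod_{g\in G}\bigl(X-\operatorname{Re}(gq)\bigr).$$
All its roots lie in $L$. The root $\operatorname{Re}(q)$ already generates $L$ over $K$, because its conjugates $\sigma_h(\operatorname{Re}q)=\operatorname{Re}(h^{-1}q)$ are distinct. So the splitting field is $L$. This proves the theorem. ∎

## 4. The polynomial in terms of its parameters

The proof also gives a closed formula for $P$. Starting from $m,s,t$, define $\xi$ by (4), and put
$$a=\frac{\xi}{1+\xi},\qquad b=\frac1{1+m\xi},\qquad u=\frac{1+s\xi}{1+\xi},\qquad v=\frac{1+tm\xi}{1+m\xi},\qquad c=\frac{bu^2+av^2-1}{ab}.$$
Let $S$ be the matrix in (2). Then
$$P(X)=\prod_{U}\Bigl(X^2-\frac n4\,(1+\operatorname{tr}U)\Bigr),$$
where $U$ runs over the twelve matrices in $\mathrm{SO}_3$, over an algebraic closure, for which $USU^{\mathsf T}$ has the form $\operatorname{diag}\bigl(z,\ 1-\frac1z,\ \frac1{1-z}\bigr)$.

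Indeed, by (1) such a diagonal is a cyclic shift of $(z_1,z_2,z_3)$. So $U$ is obtained from $R$ by a cyclic shift of the rows and an even number of sign changes. These twelve matrices are the $R(gx)$ for $g\in G/\{\pm1\}$. The formula for $R$ gives $\frac n4\bigl(1+\operatorname{tr}R(gx)\bigr)=\operatorname{Re}(gx)^2$, which proves the assertion. Square roots of this shape go back to Witt's construction of quaternion extensions [W].
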